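# Magnetic Stabilization and Hysteretic Switching in Slender Rods: Short Proofs by Convexity and Shooting

Claude

*Autonomous unpublished manuscript*

**Abstract.** A thin ferromagnetic wire can be held upright by a uniform field, and it can be made to snap by a moving magnet. Dabade, Ganedi, Tahseen and Venkatraman recently proved a theorem on each effect. We give short proofs of both.

For the moving magnet, we show that one of their hypotheses already makes the planar energy uniformly convex at fixed mean tangent angle. The reduction to one variable is then a minimization, valid at every deflection and every magnet position. Their contraction argument, its restrictions on the parameters, and their other hypothesis become unnecessary. Stability out of the plane holds because a single eigenvalue cannot vanish. For the uniform field, one Wronskian identity gives the bifurcating branch and its direction.

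## 1. Introduction and motivation

A sufficiently slender wire bends so easily that gravity and moderate magnetic fields both compete with its elasticity. Dabade, Ganedi, Tahseen and Venkatraman [1] model this competition with a Kirchhoff rod and study two loadings:

- (a) a uniform vertical field, which opposes buckling under self-weight;
- (b) the field of a small magnet carried along a circle around the support.

After scaling, the rod is described by its unit tangent $d\in H^1((0,1);\mathbb S^2)$, and its tip lies at $X=\int_0^1 d\,ds$. The two energies are

$$
\mathcal E_{\rm unif}[d]=\int_0^1\Big[\tfrac12|d'|^2+\mathsf G(1-s)\,d\cdot e_3+\tfrac{\mathsf A}{2}\big(1-(d\cdot e_3)^2\big)\Big]ds,
$$

$$
\mathcal E_{\rm perm}[d]=\int_0^1\Big[\tfrac12|d'|^2+\mathsf G(1-s)\,d\cdot e_3\Big]ds+\mathsf M\,\Phi_\alpha(X),
$$

where

$$
\Phi_\alpha(x)=\frac{p\cdot(x-Dp)}{|x-Dp|^3},\qquad p=\sin\alpha\,e_1+\cos\alpha\,e_3,\qquad D=1+\delta>1 .
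$$

The numbers $\mathsf G\ge0$, $\mathsf A$ and $\mathsf M>0$ measure weight, shape anisotropy and magnet strength. The end $s=1$ is free. The end $s=0$ is either clamped, so that $d(0)=e_3$, or pinned, so that $d(0)$ is unconstrained.

Our purpose is to simplify the proofs of the two main results of [1]. They appear below under their original numbers, the second in a stronger form.

### 1.1. Magnetic stabilization of the Greenhill instability

Define

$$
\beta(\mathsf G)=\inf_{u\neq0}\frac{\int_0^1[(u')^2-\mathsf G(1-s)u^2]\,ds}{\int_0^1u^2\,ds}.
$$

We write $\beta^{\rm p}$ for the infimum over $H^1(0,1)$, and $\beta^{\rm cl}$ when $u(0)=0$ is imposed. Let $a_1$ and $a_1'$ be the largest zeros of $\mathrm{Ai}$ and $\mathrm{Ai}'$.

**Theorem 1.1.** *Let $\mathsf G>0$. For either support, the upright rod $d\equiv e_3$ is strictly stable for $\mathcal E_{\rm unif}$ if and only if $\mathsf A>\mathsf A_c:=-\beta(\mathsf G)$. A branch of bent equilibria, depending continuously on $\mathsf G$, bifurcates at $\mathsf A_c$.*

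1. *(Clamped support) We have $\beta^{\rm cl}(\mathsf G)>0$ if and only if $\mathsf G<\mathsf G_{\rm crit}\approx7.8373$. For $\mathsf G\ge\mathsf G_{\rm crit}$,*
$$\mathsf G_{\rm crit}^{1/3}\,\mathsf G^{2/3}\le\beta^{\rm cl}(\mathsf G)+\mathsf G<|a_1|\,\mathsf G^{2/3}.$$
*The bifurcation is a supercritical pitchfork when $\beta^{\rm cl}(\mathsf G)$ is near $0$. It is a subcritical pitchfork when $\beta^{\rm cl}(\mathsf G)\le-\mathsf G/4$, and so for all large $\mathsf G$.*

2. *(Pinned support) We have $\beta^{\rm p}(\mathsf G)\le-\mathsf G/2$, so the rod is unstable when $\mathsf A=0$. The ratio $(\beta^{\rm p}(\mathsf G)+\mathsf G)/\mathsf G^{2/3}$ increases with $\mathsf G$ and lies in $[0,|a_1'|)$. The bifurcation is always a subcritical pitchfork.*

3. *(Sufficient length) Let the rod have length $L$, density $\rho$ and demagnetization constant $K_d$, so that $\mathsf A/\mathsf G=K_d/(\rho\mathfrak gL)$, where $\mathfrak g$ is the gravitational acceleration. For either support and any diameter, $L<K_d/(\rho\mathfrak g)$ implies strict stability.*

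### 1.2. Hysteretic switching by a localized magnetic source

Now let the rod be clamped. Planar configurations are $d_\theta=\sin\theta\,e_1+\cos\theta\,e_3$ with $\theta(0)=0$. Write $\mathcal E_\alpha[\theta]=\mathcal E_{\rm perm}[d_\theta]$, and let $Q_{\rm pl}$ be the second derivative of $\mathcal E_\alpha$. The proof rests on three observations.

(i) The energy is uniformly convex among profiles with a given mean. We can therefore define

$$
\theta_{q,\alpha}=\operatorname{argmin}\Big\{\mathcal E_\alpha[\theta]:\ \theta(0)=0,\ \int_0^1\theta\,ds=q\Big\},\qquad F(q,\alpha)=\partial_q\,\mathcal E_\alpha[\theta_{q,\alpha}]. \tag{1.1}
$$

(ii) The function $F$ is the Lagrange multiplier of the constraint. Its zeros are the equilibria, and $\partial_qF$ decides their planar stability.

(iii) Stability out of the plane is controlled by a Sturm–Liouville eigenvalue that is nonzero at every planar equilibrium with $|\alpha|\le\pi/2$. Its sign is therefore constant along a branch.

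Let $\Gamma$ be the connected component of $(0,0)$ in $\{F=0,\ |\alpha|\le\pi/2\}$. Let $\Theta_{\rm tip}(q,\alpha)$ be the angle from $e_3$ to the tip of $\theta_{q,\alpha}$. Finally, let $\mu_\perp\approx20.19$ be the square of the first positive root of $\tan\kappa=\kappa$.

**Theorem 1.2.** *Assume*

$$
\beta^{\rm cl}(\mathsf G)>\frac{\sqrt6\,\mathsf M}{9\delta^3}. \tag{H}
$$

*Then (1.1) defines $\theta_{q,\alpha}$ and $F$ uniquely and smoothly on all of $\mathbb R^2$. The planar equilibria are exactly the profiles $\theta_{q,\alpha}$ with $F(q,\alpha)=0$. Moreover:*

1. *(Planar branch) Near the straight rod at $\alpha=0$, the planar equilibria form a unique smooth branch $q=q(\alpha)$, with $q'(0)>0$. At each point of $\Gamma$ with $\pm\alpha>0$ we have $0<\pm\theta<\pi$ on $(0,1]$, so the tip deflects toward the magnet. Every planar equilibrium is a three-dimensional equilibrium.*

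2. *(Instability is planar) Every equilibrium on $\Gamma$ is strictly stable under out-of-plane perturbations. Its neutral and unstable modes, if any, are planar.*

3. *(Scalar stability criterion) For every mean-zero $v$ with $v(0)=0$,*
$$Q_{\rm pl}(v,v)\ge m\int_0^1(v')^2ds,\qquad m:=1-\frac{\mathsf G+2\mathsf M/\delta^3}{\mu_\perp}>\frac1{16}. \tag{1.2}$$
*With $\xi=\partial_q\theta_{q,\alpha}$ we have $\partial_qF=Q_{\rm pl}(\xi,\xi)$. An equilibrium on $\Gamma$ is strictly stable if $\partial_qF>0$. Its second variation is nonnegative with kernel $\mathbb R\xi$ if $\partial_qF=0$, and has Morse index one if $\partial_qF<0$.*

4. *(Folds) Suppose $\partial_qF=0$ and $\partial_\alpha F\,\partial_{qq}F\ne0$ at $(q_*,\alpha_*)\in\Gamma$. Then this point is a nondegenerate saddle-node. Locally, one side of $\alpha_*$ carries one stable and one unstable equilibrium, and the other side carries none. If $T_*:=\partial_q\Theta_{\rm tip}(q_*,\alpha_*)\neq0$, then along the branch*
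$$\alpha-\alpha_*=-\frac{\partial_{qq}F(q_*,\alpha_*)}{2\,\partial_\alpha F(q_*,\alpha_*)\,T_*^2}(\Theta_{\rm tip}-\Theta_{{\rm tip},*})^2+O\big(|\Theta_{\rm tip}-\Theta_{{\rm tip},*}|^3\big). \tag{1.3}$$
*The system $F=\partial_qF=0$ has invertible Jacobian at the fold.*

In [1] this theorem is proved under (H) and the further hypothesis $2\mathsf M/\delta^3>\mathsf G$. It is also restricted to those $(q,\alpha)$ where two inequalities, $\Delta>0$ and $K<1/2$, make a certain map a contraction. On that region our profiles and our $F$ coincide with theirs (Proposition 3.5), so their theorem is a special case. Their local margin $1-K$ is not needed here, but we recover it in Remark B.6.

### 1.3. Review of literature

The buckling of a column under its own weight goes back to Greenhill [2]. For the stability of rods under spatial perturbations, see Maddocks [3] and Majumdar, Prior and Goriely [4]. The exchange of stability at folds is treated by Maddocks [5] and, for rods with a free end, by Dhanakoti [6].

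The closest work is [1], which contains the only earlier proofs of these theorems that we know of. We take from it the coordinate $q$, the constant $\mu_\perp$, the Airy scaling, and the diagonalization of $Q_{\rm pl}$ with the ensuing fold calculation. We also take the constant $\sqrt6/9$ in Lemma 3.3, the identity (B.2), and the idea of testing the equilibrium equation with $\theta$ when the tip force is vertical.

Our general tools are classical. Global reduction to finitely many variables, by monotonicity or convexity in the remaining ones, appears in Berger and Podolak [7], Castro and Lazer [8], and Amann [9]. Dividing out the amplitude at a bifurcation is the device of Crandall and Rabinowitz [10]. We also use perspectives of convex functions [11, §3.2.6] and Neumann bracketing [12, §XIII.15].

The main new ingredient is the dipole inequality (3.3), which replaces the contraction scheme of [1]. Observation (iii) replaces a Picone identity with a singular boundary term, together with a four-step continuation of pointwise inequalities. For the uniform field, a scalar shooting argument replaces a fourth-order expansion of the exponential map of $SO(3)$.

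### 1.4. Statement on AI use

This paper, including its proofs, was written by an AI system. No proof depends on a computer calculation.

## 2. Materials and methods

### 2.1. Variational setting

Unmarked integrals are over $(0,1)$. We write $\|\cdot\|$ for the $L^2$ norm and $\bar v=\int v$, and set

$$
V=\{v\in H^1(0,1):v(0)=0\},\qquad Y=\{v\in V:\bar v=0\}.
$$

As in [1], an equilibrium is *strictly stable* if its second variation is positive definite, and *unstable* if the second variation takes a negative value. A pitchfork is *supercritical* if the bent states lie on the side $\mathsf A<\mathsf A_c$, where the upright rod is unstable. It is *subcritical* if they lie on the other side.

We use the standard fact that the lowest eigenvalue of a regular Sturm–Liouville problem with separated boundary conditions is simple, with an eigenfunction that is positive in the interior. We also need

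$$
\|v'\|^2\ge\mu_\perp\|v\|^2\qquad(v\in Y). \tag{2.1}
$$

To see this, let $\kappa^2>0$ be the minimum of $\|v'\|^2/\|v\|^2$ on $Y$. A minimizer solves $-v''=\kappa^2v+\text{const}$ with $v(0)=v'(1)=0$. It is thus a multiple of $\cos(\kappa(1-s))-\cos\kappa$, and $\bar v=0$ forces $\tan\kappa=\kappa$.

### 2.2. Magnetic regimes

**Uniform applied field.** The Euler–Lagrange equation is

$$
d''+|d'|^2d=\big[\mathsf G(1-s)-\mathsf A\,d\cdot e_3\big]\big(e_3-(d\cdot e_3)d\big),\qquad d'(1)=0, \tag{2.2}
$$

with $d(0)=e_3$ for a clamp and $d'(0)=0$ for a pin. Substituting $d=\zeta+\sqrt{1-|\zeta|^2}\,e_3$ with $\zeta\perp e_3$ gives the second variation at the upright state,

$$
\int|\zeta'|^2+\big(\mathsf A-\mathsf G(1-s)\big)|\zeta|^2. \tag{2.3}
$$

**Permanent magnet.** Since $|X|\le1<D$, the energy $\mathcal E_\alpha[\theta]$ is smooth in $(\theta,\alpha)\in V\times\mathbb R$. Put $n_\theta=\cos\theta\,e_1-\sin\theta\,e_3$ and $g=\nabla\Phi_\alpha(X)$, with components $g_i=g\cdot e_i$. Planar equilibria solve

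$$
-\theta''=\mathsf G(1-s)\sin\theta-\mathsf M\,g\cdot n_\theta,\qquad\theta(0)=\theta'(1)=0. \tag{2.4}
$$

At any $\theta\in V$, with $Z=\int n_\theta v$,

$$
Q_{\rm pl}(v,v)=\int\big[(v')^2-\mathsf G(1-s)\cos\theta\;v^2\big]-\mathsf M\,P(v),\qquad P(v):=\int(g\cdot d_\theta)v^2-\nabla^2\Phi_\alpha(X)[Z,Z]. \tag{2.5}
$$

Spatial configurations near a planar one have the form $d=\cos\chi\,d_\theta+\sin\chi\,e_2$ with $\theta,\chi\in V$. For these, $|d'|^2=(\chi')^2+\cos^2\chi\,(\theta')^2$, and the energy is even in $\chi$. Hence planar equilibria are spatial equilibria, and their second variation has no mixed terms. Expanding in $\chi=\varepsilon b$ shows that it equals $Q_{\rm pl}(v,v)+Q_\perp(b)$, where

$$
Q_\perp(b)=\int\big[(b')^2-\lambda b^2\big]+\mathsf M\,\partial_{22}\Phi_\alpha(X)\,\bar b^{\,2},\qquad\lambda=(\theta')^2+\mathsf G(1-s)\cos\theta+\mathsf M\,g\cdot d_\theta. \tag{2.6}
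$$

## 3. Results

### 3.1. Uniform magnetic field

We first locate the threshold, and then describe the bifurcation there.

**Proposition 3.1 (Bounds for the principal eigenvalues).**

(a) *For $\mathsf G\ge0$, both eigenvalues are at least $-\mathsf G$, and*
$$\beta^{\rm p}(\mathsf G)\le-\tfrac12\mathsf G,\qquad\beta^{\rm cl}(\mathsf G)\le\tfrac52-\tfrac5{16}\mathsf G. \tag{3.1}$$

(b) *Both are concave, continuous and strictly decreasing in $\mathsf G$. The unique zero $\mathsf G_{\rm crit}$ of $\beta^{\rm cl}$ is Greenhill's constant, the least positive root of $(\sqrt3\,\mathrm{Ai}+\mathrm{Bi})(-\mathsf G^{1/3})=0$.*

(c) *On $\{\mathsf G>0:\beta(\mathsf G)\le0\}$, the ratio $(\beta(\mathsf G)+\mathsf G)/\mathsf G^{2/3}$ is increasing. It is less than $|a_1|$ for a clamp and less than $|a_1'|$ for a pin.*

Both claims in (c) come from one bracketing inequality. See Proof A.1.

**Proposition 3.2 (Direction of the bifurcation).** *Let $u$ be the positive principal eigenfunction, with $\|u\|=1$. Near $(e_3,\mathsf A_c)$, the bent equilibria are exactly $d=\sin\theta\,e+\cos\theta\,e_3$, where $e$ is any horizontal unit vector and $(\theta,\mathsf A)$ lies on a smooth curve*

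$$
\theta=\varepsilon u+O(\varepsilon^3),\qquad\mathsf A=\mathsf A_c+\mathsf A_2\varepsilon^2+O(\varepsilon^4),\qquad\mathsf A_2=\frac16\int\big(4\mathsf A_c-\mathsf G(1-s)\big)u^4. \tag{3.2}
$$

*Here $\theta$ is odd and $\mathsf A$ is even in $\varepsilon$, and the curve depends smoothly on $\mathsf G$.*

The proof shoots from the free end. See Proof A.2.

*Proof of Theorem 1.1.* The stability criterion is immediate from (2.3), and the eigenvalue statements follow from Proposition 3.1.

By (3.2), $\mathsf A_2>0$ whenever $\mathsf A_c\ge\mathsf G/4$. This always holds for a pin, by (3.1), and it holds for a clamp when $\mathsf G$ is large, by Proposition 3.1(c). For a clamp at $\mathsf G_{\rm crit}$ we have $\mathsf A_c=0$, so $\mathsf A_2<0$ there and nearby.

Finally, $L<K_d/(\rho\mathfrak g)$ means $\mathsf A>\mathsf G$, and $\mathsf G\ge\mathsf A_c$. ∎

### 3.2. Permanent magnet

We begin with three pointwise facts about the dipole.

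**Lemma 3.3 (Dipole estimates).** *For $|x|\le1$, let $g=\nabla\Phi_\alpha(x)$ and $h=D-p\cdot x\ge\delta$. Then:*

(a) *$g=c_1x-c_2p$, where $c_1,c_2$ are smooth positive functions of $(x,\alpha)$;*

(b) *$0<|g|\le2/h^3$, and $|g|\le\sqrt6/(9h^3)$ if $p\cdot g\ge0$;*

(c) *$\nabla^2\Phi_\alpha(x)[Z,Z]\ge-\dfrac{3\,(g\cdot Z)^2}{h\,|g|}$ for all $Z\in\mathbb R^3$.*

Part (c) follows from the convexity of $(-\Phi_\alpha)^{-1/2}$. See Proof B.1.

The next estimate is the central step. The dipole Hessian can be of order $\delta^{-4}$, but it is large only when the tip is near the magnet. The rod is then nearly straight, so a mean-zero perturbation hardly moves the tip.

**Proposition 3.4 (Convexity at fixed mean angle).** *For all $\theta\in V$, $\alpha\in\mathbb R$ and $v\in Y$,*

$$
P(v)\le\frac{2}{\delta^3}\|v\|^2. \tag{3.3}
$$

*Consequently, under (H), the bound (1.2) holds at every planar configuration.*

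See Proof B.2.

Let $B_0$ denote $Q_{\rm pl}$ at $\theta=0$, $\alpha=0$. Convexity now gives the reduction.

**Proposition 3.5 (Global scalar reduction).** *Assume (H). The minimizer in (1.1) exists, is smooth in $(q,\alpha)$, and is the only profile of mean $q$ at which $\delta\mathcal E_\alpha$ vanishes on $Y$. With $\xi=\partial_q\theta_{q,\alpha}$,*

$$
\delta\mathcal E_\alpha[\theta_{q,\alpha}](v)=F\,\bar v,\qquad Q_{\rm pl}(\xi,v)=\partial_qF\;\bar v\qquad(v\in V). \tag{3.4}
$$

*The form $B_0$ is positive definite, and $\psi:=\xi|_{(0,0)}$ is its minimizer among profiles of mean one.*

See Proof B.3. In particular, $w=\theta_{q,\alpha}-q\psi$ is the correction constructed in [1], wherever that construction applies. The formulas $F=\delta\mathcal E_\alpha[q\psi+w](\psi)$ and $\xi=\psi+\partial_qw$ are then the definitions used there.

It remains to treat perturbations that leave the plane.

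**Proposition 3.6 (Out-of-plane stability and sign of the deflection).** *Assume (H). At every point of $\Gamma$, the form $Q_\perp$ is positive definite, and $\sin\theta(s)$ is a positive multiple of $\sin\alpha$ for each $s\in(0,1]$.*

See Proof B.4. Theorem 1.2 is assembled from these three propositions in Proof B.5.

## 4. Discussion and outlook

The experiments in [1] have $D=11.25/9.2$, with $(\mathsf G,\mathsf M)=(2.2,\,0.0236)$ or $(4.4,\,0.0472)$ according to the assumed Young's modulus. For the second pair, the contraction condition fails at the upper fold, and [1] suggests that this obstruction is only technical. Our proof confirms this, since (1.2) gives $m>0.67$ and $m>0.35$ for the two pairs.

The hypothesis (H) needs some care at these values. It holds for the first pair. For the second it fails narrowly, although [1] reports it as satisfied: its right side is about $1.16$, while (3.1) gives $\beta^{\rm cl}\le1.125$.

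However, our proof uses (H) only to obtain $m>0$, $\beta^{\rm cl}>0$, and $\mathsf M|g|<\beta^{\rm cl}$ wherever $p\cdot g\ge0$. At such points (B.1) gives $|x-Dp|^2\ge3\delta^2$, and so

$$
2Dh=D^2-|x|^2+|x-Dp|^2\ge D^2-1+3\delta^2 .
$$

Hence $h>1.18\,\delta$, and Lemma 3.3(b) gives $\mathsf M|g|<0.71$ for both pairs. By concavity, $\beta^{\rm cl}(\mathsf G)\ge\frac{\pi^2}{4}(1-\mathsf G/\mathsf G_{\rm crit})>1.08$ for both. All conclusions of Theorem 1.2 therefore hold for both experimental parameter sets.

As in [1], the condition $\partial_\alpha F\,\partial_{qq}F\ne0$ is a hypothesis of part 4. The number, positions and nondegeneracy of the experimental folds are still known only numerically. Since $F$ is now defined globally, an analytic count of its folds is a natural next question.

## Appendix A. Proofs for the uniform magnetic field

**Proof A.1 (Proposition 3.1).** (a) The lower bound follows from $1-s\le1$. For (3.1), test with $u=1$ and with $u=2s-s^2$. The latter has $\int(u')^2=\frac43$, $\int(1-s)u^2=\frac16$ and $\int u^2=\frac8{15}$.

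(b) Each eigenvalue is an attained infimum of strictly decreasing affine functions of $\mathsf G\in\mathbb R$, which gives the first claim. Since $\beta^{\rm cl}(0)=\pi^2/4$, (3.1) shows that $\beta^{\rm cl}$ has a unique zero. This zero is the least $\mathsf G>0$ for which

$$
u''+\mathsf G(1-s)u=0,\qquad u(0)=u'(1)=0
$$

has a nonzero solution. The solutions of the equation with $u'(1)=0$ are the multiples of $(\sqrt3\,\mathrm{Ai}+\mathrm{Bi})(-\mathsf G^{1/3}(1-s))$. Setting $s=0$ gives the stated condition.

(c) For $0<t\le\infty$, let $\nu(t)$ be the minimum of $\int_0^t[(v')^2+xv^2]\,dx$ subject to $\int_0^tv^2=1$, with $v(0)=0$ for a clamp. The substitution $x=\mathsf G^{1/3}s$ shows that the ratio in question is $\nu(\mathsf G^{1/3})$. In particular, $\beta(t^3)\le0$ means $\nu(t)\le t$.

Assume this inequality, and let $v$ be the minimizer on $(0,T)$, where $t<T\le\infty$. Splitting the integral at $t$ gives

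$$
\nu(T)>\nu(t)\int_0^tv^2+t\int_t^Tv^2\ge\nu(t).
$$

Finite $T$ gives monotonicity. For $T=\infty$ the minimizer is a multiple of $\mathrm{Ai}(x-\nu(\infty))$, so $\nu(\infty)$ is $|a_1|$ for a clamp and $|a_1'|$ for a pin. ∎

**Proof A.2 (Proposition 3.2).** Reflection in a vertical plane containing $d(1)$ preserves (2.2) and the Cauchy data at $s=1$. By uniqueness, every equilibrium lies in such a plane, and (2.2) becomes

$$
\theta''=\big(\mathsf A\cos\theta-\mathsf G(1-s)\big)\sin\theta,\qquad\theta'(1)=0 .
$$

The eigenfunction solves $u''=(\mathsf A_c-\mathsf G(1-s))u$ with $u'(1)=0$, so $u(1)\ne0$. We may therefore label solutions by $\theta(1)=\varepsilon u(1)$. Writing $\theta=\varepsilon\phi$, we get

$$
\phi''=\big(\mathsf A-\mathsf G(1-s)\big)\phi-\frac{\varepsilon^2}6\big(4\mathsf A-\mathsf G(1-s)\big)\phi^3+O(\varepsilon^4),\qquad\phi(1)=u(1),\quad\phi'(1)=0.
$$

The right side is analytic in $\varepsilon^2$. Thus $\phi$ is smooth in $(\varepsilon^2,\mathsf A)$, and $\phi=u$ at $(0,\mathsf A_c)$.

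For either support, the boundary condition at $s=0$ is equivalent to the vanishing of the Wronskian $R=u'(0)\phi(0)-u(0)\phi'(0)$. Integration by parts gives

$$
R=\int(u\phi''-u''\phi)=(\mathsf A-\mathsf A_c)\int u\phi-\frac{\varepsilon^2}6\int\big(4\mathsf A-\mathsf G(1-s)\big)u\phi^3+O(\varepsilon^4).
$$

At $(0,\mathsf A_c)$ we have $R=0$, $\partial R/\partial\mathsf A=1$ and $\partial R/\partial(\varepsilon^2)=-\mathsf A_2$. The implicit function theorem determines $\mathsf A$ uniquely as a smooth function of $\varepsilon^2$, and (3.2) follows. Since the principal eigenvalue is simple, $u$ and $\mathsf A_c$ are smooth in $\mathsf G$, and hence so is the curve. ∎

## Appendix B. Proofs for the permanent magnet

**Proof B.1 (Lemma 3.3).** Put $y=x-Dp$, $r=|y|$ and $\gamma=h/r\in(0,1]$. Then $\Phi_\alpha=-h/r^3$, so

$$
g=\frac p{r^3}+\frac{3hy}{r^5},\qquad p\cdot g=\frac{1-3\gamma^2}{r^3},\qquad|g|=\frac{\sqrt{1+3\gamma^2}}{r^3}=\frac{\gamma^3\sqrt{1+3\gamma^2}}{h^3}. \tag{B.1}
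$$

The first formula gives (a), with $c_1=3h/r^5$ and $c_2=(2D^2-D\,p\cdot x-|x|^2)/r^5$. The other two give (b), because $p\cdot g\ge0$ means $\gamma^2\le1/3$.

For (c), write $\Phi_\alpha=-N^{-2}$ with $N=h\,|y/h|^{3/2}$. If $f$ is convex, then its perspective $hf(y/h)$ is jointly convex in $(y,h)$ for $h>0$. Since $y$ and $h$ are affine in $x$, the function $N$ is convex. Using $g=2N^{-3}\nabla N$, we obtain

$$
\nabla^2\Phi_\alpha=2N^{-3}\nabla^2N-\tfrac32N^2\,g\otimes g\ \ge\ -\tfrac32N^2\,g\otimes g .
$$

Finally, $N^2=r^3/h\le2/(h|g|)$ by (B.1). ∎

**Proof B.2 (Proposition 3.4).** Apply Lemma 3.3 at $x=X$. The vector $g$ is planar, so $g=|g|\,d_\omega$ for some angle $\omega$. Put $\varphi(s)=\theta(s)-\omega$ and $\varphi_0=\alpha-\omega$. Then

$$
g\cdot d_\theta=|g|\cos\varphi,\qquad g\cdot n_\theta=-|g|\sin\varphi,\qquad g\cdot p=|g|\cos\varphi_0 .
$$

We use the two identities

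$$
(\sin\varphi-\sin\varphi_0)^2=\big(1-\cos(\varphi-\varphi_0)\big)\big(1+\cos(\varphi+\varphi_0)\big),
$$

$$
\int\big(1-\cos(\varphi-\varphi_0)\big)=1-p\cdot X=h-\delta.
$$

Since $\bar v=0$, the Cauchy–Schwarz inequality gives

$$
\Big(\int v\sin\varphi\Big)^2=\Big(\int v\,(\sin\varphi-\sin\varphi_0)\Big)^2\le(h-\delta)\int\big(1+\cos(\varphi+\varphi_0)\big)v^2 .
$$

Set $\tau=3(1-\delta/h)\ge0$. By Lemma 3.3(c),

$$
P(v)\le|g|\int\big[\tau+\cos\varphi+\tau\cos(\varphi+\varphi_0)\big]v^2\le|g|\,C\,\|v\|^2,\qquad C:=\tau+|1+\tau e^{i\varphi_0}|.
$$

Now apply Lemma 3.3(b).

- If $\cos\varphi_0\le0$, then $C\le\tau+\sqrt{1+\tau^2}\le1+\tau+\tau^2/2\le e^\tau$, and $|g|\le2/h^3$.
- If $\cos\varphi_0>0$, then $C\le1+2\tau\le2e^\tau$, and $|g|\le1/h^3$.

In both cases $|g|\,C\le2e^\tau/h^3$. Since $1-\delta/h\le\log(h/\delta)$, we have $e^\tau\le h^3/\delta^3$. This proves (3.3).

By (2.5), (3.3) and (2.1),

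$$
Q_{\rm pl}(v,v)\ge\|v'\|^2-(\mathsf G+2\mathsf M/\delta^3)\|v\|^2\ge m\|v'\|^2 .
$$

Finally, (H), (3.1) and $3\sqrt6<15/2$ give

$$
\mathsf G+\frac{2\mathsf M}{\delta^3}<\mathsf G+\frac{15}2\beta^{\rm cl}(\mathsf G)\le\mathsf G+\frac{75}4-\frac{75}{32}\mathsf G\le\frac{75}4 .
$$

As $\mu_\perp>20$, it follows that $m>1/16$. ∎

**Proof B.3 (Proposition 3.5).** By Proposition 3.4, $\mathcal E_\alpha$ is uniformly convex on the closed affine space $\{\theta\in V:\bar\theta=q\}$. It has exactly one critical point there, namely its minimizer. The Hessian is coercive on $Y$, hence invertible, so the implicit function theorem gives smoothness in $(q,\alpha)$.

The first variation at $\theta_{q,\alpha}$ vanishes on $Y$, so it is a multiple of $v\mapsto\bar v$. Since $\bar\xi=1$, evaluating it on $\xi$ shows that the multiplier is $F$. This is the first identity in (3.4). The second is its derivative in $q$.

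At $\theta=0$, $\alpha=0$ we have $g=-2\delta^{-3}e_3$, so (2.4) holds. Hence $\theta_{0,0}=0$ and $F(0,0)=0$. At this state $\partial_{11}\Phi_0=c_1=3\delta^{-4}$, so

$$
B_0(v,v)=\int\Big[(v')^2+\Big(\frac{2\mathsf M}{\delta^3}-\mathsf G(1-s)\Big)v^2\Big]+\frac{3\mathsf M}{\delta^4}\bar v^{\,2}.
$$

This is positive definite because $\beta^{\rm cl}(\mathsf G)>0$. By (3.4), $\psi$ is $B_0$-orthogonal to $Y$, so it minimizes $B_0$ on $\psi+Y$. ∎

**Proof B.4 (Proposition 3.6).** At a planar equilibrium, let $\mu$ be the lowest eigenvalue of

$$
\mathcal Lb=-b''-\lambda b,\qquad b(0)=b'(1)=0,
$$

with $\lambda$ as in (2.6). On $\{F=0\}$ the profile $\theta$ varies continuously in $H^1$, and hence in $C^1$ by (2.4). So $\mu$ is continuous there. At the origin, $\mu=\beta^{\rm cl}+2\mathsf M/\delta^3>0$.

The function $\sin\theta$ satisfies the boundary conditions of $\mathcal L$. From (2.4) and $\sin\theta\,d_\theta+\cos\theta\,n_\theta=e_1$ we get

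$$
\mathcal L\sin\theta=-\mathsf Mg_1. \tag{B.2}
$$

*Step 1: $\mu$ does not vanish when $|\alpha|\le\pi/2$.* Suppose $\mu=0$, with eigenfunction $b_0>0$ on $(0,1]$. Pairing (B.2) with $b_0$ gives $g_1=0$. Then $\sin\theta$ is a multiple of $b_0$, so it either vanishes identically or has no zero in $(0,1]$. In both cases $|\theta|<\pi$, and therefore $0\le\theta\sin\theta\le\theta^2$.

Now $g=g_3e_3$. If $g_3>0$, then $p\cdot g=g_3\cos\alpha\ge0$. Hence Lemma 3.3(b) and (H) give $\mathsf M\max(g_3,0)<\beta^{\rm cl}$. Equation (2.4) reads $-\theta''=(\mathsf G(1-s)+\mathsf Mg_3)\sin\theta$. Testing it with $\theta$ yields

$$
\beta^{\rm cl}\|\theta\|^2\le\int\big[(\theta')^2-\mathsf G(1-s)\theta^2\big]\le\mathsf M\max(g_3,0)\,\|\theta\|^2 .
$$

Thus $\theta\equiv0$. But then $\lambda=\mathsf G(1-s)+\mathsf Mg_3$ and $\mu=\beta^{\rm cl}-\mathsf Mg_3>0$, a contradiction.

Since $\Gamma$ is connected, $\mu>0$ on $\Gamma$. Lemma 3.3(a) gives $\partial_{22}\Phi_\alpha(X)=c_1>0$, so $Q_\perp(b)\ge\mu\|b\|^2$.

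*Step 2: the sign of $\sin\theta$.* On $\Gamma$, let $z$ solve $\mathcal Lz=1$. Since $\mu>0$, testing with the negative part of $z$ gives $z\ge0$. At a zero in $(0,1]$ we would have $z'=0$ and $z''=-1$, which is impossible. So $z>0$ on $(0,1]$.

By (B.2), $\sin\theta=-\mathsf Mg_1z$, and so $X\cdot e_1=-\mathsf Mg_1\bar z$. Inserting this in $g_1=c_1X\cdot e_1-c_2\sin\alpha$ and solving for $g_1$, we find

$$
\sin\theta=\frac{\mathsf Mc_2\,z}{1+\mathsf Mc_1\bar z}\,\sin\alpha. \qquad ∎
$$

**Proof B.5 (Theorem 1.2).** The opening assertions follow from Proposition 3.5.

*Part 1.* We have $\partial_qF(0,0)=B_0(\psi,\psi)>0$, so the implicit function theorem gives the unique local branch. Differentiate $F=\delta\mathcal E_\alpha[\theta_{q,\alpha}](\psi)$ in $\alpha$ at the origin. The term $B_0(\partial_\alpha\theta,\psi)$ vanishes because $\partial_\alpha\theta\in Y$. Since $g_1=-c_2\sin\alpha$ at $x=e_3$, what remains is $\partial_\alpha F(0,0)=-\mathsf Mc_2$, with $c_2=(2D+1)/\delta^4$. Therefore

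$$
q'(0)=\frac{\mathsf M(2D+1)}{\delta^4B_0(\psi,\psi)}>0 .
$$

The bounds on $\theta$ follow from Proposition 3.6 and $\theta(0)=0$. Planar equilibria are spatial equilibria by Section 2.2.

*Part 2.* The second variation is the direct sum of $Q_{\rm pl}$ and $Q_\perp$, and $Q_\perp$ is positive definite by Proposition 3.6.

*Part 3.* The margin is Proposition 3.4. Every element of $V$ is uniquely $c\,\xi+v$ with $c\in\mathbb R$ and $v\in Y$. By (3.4),

$$
Q_{\rm pl}(c\,\xi+v,\,c\,\xi+v)=c^2\,\partial_qF+Q_{\rm pl}(v,v).
$$

Together with (1.2) and part 2, this gives the three cases.

*Part 4.* Since $\partial_\alpha F\ne0$, the zero set of $F$ is locally a smooth graph $\alpha(q)$. Taylor expansion at $(q_*,\alpha_*)$ gives

$$
\alpha(q)-\alpha_*=-\frac{\partial_{qq}F}{2\,\partial_\alpha F}(q-q_*)^2+O(|q-q_*|^3).
$$

So there are two nearby equilibria on one side of $\alpha_*$ and none on the other. Along the graph,

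$$
\partial_qF=\partial_{qq}F(q_*,\alpha_*)(q-q_*)+O(|q-q_*|^2),\qquad\Theta_{\rm tip}-\Theta_{{\rm tip},*}=T_*(q-q_*)+O(|q-q_*|^2).
$$

Here $\Theta_{\rm tip}$ is smooth because $X\ne0$ on $\Gamma$, by Proposition 3.6. The first expansion shows that $\partial_qF$ has opposite signs at the two equilibria. Since $\mu$ stays positive near the fold, one is stable and the other is unstable. The second expansion gives (1.3). Finally, the Jacobian determinant of $(F,\partial_qF)$ at the fold is $-\partial_\alpha F\,\partial_{qq}F\neq0$. ∎

**Remark B.6 (The local constants of [1]).** Nothing above uses this remark. It shows that the local margin and error bound of [1] also hold for our minimizer. The Hessian comparison is the one made in [1].

Assume also that $2\mathsf M/\delta^3>\mathsf G$, so that $B_0(v,v)\ge\|v'\|^2$. Let $\theta_0=q\psi$ have tip $X_0$, and put $g^0=\nabla\Phi_\alpha(X_0)$. Let $\eta$ be the norm of $\delta\mathcal E_\alpha[\theta_0]$ on $Y$, where $Y$ is normed by $\|v'\|$. With $\ell=2\eta/\sqrt{\mu_\perp}$, the constants of [1] are

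$$
S=|q|\,\|\psi-1\|+\ell,\qquad E=\ell(S-\ell/2),\qquad\Delta=|X_0-Dp|-E,
$$

$$
\mu_\perp K=\Big\|\mathsf G(1-s)(1-\cos\theta_0)-\mathsf Mg^0\cdot d_{\theta_0}-\frac{2\mathsf M}{\delta^3}\Big\|_\infty+2\eta(\mathsf G+\mathsf M|g^0|)+\frac{6\mathsf M(E+S^2)}{\Delta^4}.
$$

Suppose $\Delta>0$ and $K<1/2$. Let $\theta=\theta_0+w$ with $w\in Y$ and $\|w'\|\le2\eta$, so that $\|w\|_\infty\le2\eta$ and $\|w\|\le\ell$. For $v\in Y$, subtracting the constant vector $n_q$ gives

$$
\Big|\int n_\theta v\Big|\le\|\theta-q\|\,\|v\|\le(S-\ell+\|w\|)\,\|v\|.
$$

Thus $|Z|\le S\|v\|$, and integration along $\theta_0+tw$ gives $|X-X_0|\le E$.

For a unit vector $e$ and $c=e\cdot y/r$, differentiating (B.1) gives

$$
r^4\,\nabla^2\Phi_\alpha[e,e]=3p\cdot\big[(5c^2-1)y/r-2ce\big].
$$

The bracket has squared length $5c^4-2c^2+1\le4$. Hence $\|\nabla^2\Phi_\alpha\|_{\rm op}\le6/\Delta^4$ within distance $E$ of $X_0$, and $|g-g^0|\le6E/\Delta^4$. Subtracting $B_0$ from (2.5) and estimating term by term now gives

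$$
Q_{\rm pl}(v,v)\ge B_0(v,v)-\mu_\perp K\|v\|^2\ge(1-K)\|v'\|^2 .
$$

It follows that $\delta\mathcal E_\alpha[\theta_0+w](w)\ge(1-K)\|w'\|^2-\eta\|w'\|$, which is positive on the shell $\eta/(1-K)<\|w'\|\le2\eta$. By convexity, the energy does not increase along the segment from $\theta_0$ to $\theta_{q,\alpha}$, so that segment cannot enter the shell. (If $\eta=0$, then $\theta_0$ is itself the minimizer.) Therefore $\|(\theta_{q,\alpha}-q\psi)'\|\le\eta/(1-K)$, and the margin $1-K$ holds at $\theta_{q,\alpha}$.
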